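\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Short proofs relating graph curvature, path homology,\\ and fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kempton, M\"unch, and Yau showed that a finite graph with positive Bakry-\'Emery curvature has vanishing first path homology in characteristic zero and has finite fundamental group. We give short, self-contained proofs of both statements. For the first, we apply the curvature inequality once, at a vertex where a harmonic $1$-cycle is largest. No covering, cycle space, or diameter bound is involved. For the second, we prove the sharp Bonnet-Myers bound by comparing a function $f$ with $f+\eps\Delta f$, and apply it to the graph of homotopy classes of walks. This single comparison replaces the heat semigroup on which earlier proofs rely.
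\end{abstract}

\section{Introduction}

Positive Ricci curvature restricts the topology of a closed manifold. By a theorem of Bochner \cite{Bochner} the first Betti number vanishes, and by a theorem of Myers \cite{Myers} the fundamental group is finite. Each notion in these statements has a counterpart for graphs. Curvature can be defined through the calculus of Bakry and \'Emery \cite{BakryEmery,LinYau}, while Grigor'yan, Lin, Muranov, and Yau have developed a path homology \cite{GLMY1} and a fundamental group \cite{GLMY2}.

Kempton, M\"unch, and Yau \cite[Theorems 1.1 and 1.2, Corollary 6.4]{KMY} carried both classical results over to this setting. The purpose of this paper is to give simpler proofs of their two theorems.

\begin{theorem}\label{thm:homology}
Let $G$ be a finite graph whose Bakry-\'Emery curvature is positive at all vertices. Then $H_1(G,\F)=0$ for every field $\F$ of characteristic $0$.
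\end{theorem}

\begin{theorem}\label{thm:homotopy}
Under the same hypothesis, $\pi_1(G)$ is a finite group.
\end{theorem}

The proofs in \cite{KMY} translate homology and homotopy into statements about coverings, by way of cycle spaces, gain graphs, group presentations, and a $2$-complex. Infinite coverings are then excluded by the diameter bound of Liu, M\"unch, and Peyerimhoff \cite{LMP}. That bound is obtained by integrating over all times a gradient estimate for the heat semigroup \cite{LinLiu}, and the estimate is needed on a graph not yet known to be finite. M\"unch and Rose \cite{MunchRose} extended Theorem~\ref{thm:homotopy} to spectrally positive curvature, again with the heat semigroup on the universal cover. Chen's recent extension of the diameter bound to modified gradients \cite[Lemma \emph{on modified gradients}, Section 2.2]{Chen} also proceeds through the semigroup.

Our proof of Theorem~\ref{thm:homology} is Bochner's argument, carried out on $G$ itself. The closest earlier work is by Hehl and M\"unch \cite[Section 3.6]{HehlMunch}. They bound the first Betti number under non-negative curvature by lifting harmonic forms to harmonic functions on the universal cover and examining the maximum of the gradient. We need a potential only on one ball of radius two, and its existence can be read off from the definition of path homology. Both the cover and the description of $H_1$ by triangles and squares then become unnecessary. A local potential was used in a similar way by Bai, Li, and Yau \cite{BaiLiYau} for Lin-Lu-Yau curvature.

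For Theorem~\ref{thm:homotopy} we keep the plan of Myers and of \cite{KMY}, which is to bound the diameter of the universal cover. The simplification is a direct proof of the bound of \cite{LMP}, with the same sharp constant. From \cite{LMP} we borrow the idea of maximizing $f(y)-f(x)$ under a gradient constraint, and the estimate of the Laplacian by the gradient. We then observe that $f+\eps\Delta f$ has a smaller gradient bound than $f$ while staying uniformly close to $f$, and this alone bounds the maximum. The model for this step is Ollivier's one-step proof of the Bonnet-Myers theorem for coarse Ricci curvature \cite[Proposition 23]{Ollivier}. Discrete-time contraction estimates, used with iteration, also appear in \cite{Chen}.

\subsection{Organization and main results}

Section~\ref{sec:prelim} collects the definitions, and the proofs of the two theorems use nothing else from the literature. Theorem~\ref{thm:homology} is proved in Section~\ref{sec:homology}, where we also explain why the characteristic must be restricted. Section~\ref{sec:diameter} contains the diameter bound, and Section~\ref{sec:cover} deduces Theorem~\ref{thm:homotopy} from it. The last two sections are independent of Section~\ref{sec:homology}.

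\section{Preliminaries}\label{sec:prelim}

Graphs $G=(V,E)$ are simple, undirected, and locally finite. A \emph{walk} with $n$ steps is a sequence $v_0\ldots v_n$ in which consecutive vertices are adjacent \emph{or equal}. We write $d$ for the graph distance and $B_r(x)$ for the closed ball of radius $r$ around $x$. Thus $B_r(x)$ consists of the endpoints of the $r$-step walks from $x$.

\subsection{Path homology}

Let $G$ be finite and let $\F$ be a field. Consider formal $\F$-linear combinations of symbols $e_{v_0\ldots v_m}$ with $v_i\in V$, where a symbol with two equal consecutive indices is set to zero. In low degrees the boundary operator is given by
\[
\de e_{ab}=e_b-e_a,\qquad \de e_{abc}=e_{bc}-e_{ac}+e_{ab}.
\]
These formulas remain valid for the symbols that are zero. Let $\A_m$ be spanned by the symbols indexed by $m$-step walks, and put $\Omega_2=\{p\in\A_2:\de p\in\A_1\}$.

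\begin{definition}[First path homology \cite{GLMY1}]
$H_1(G,\F)=\ker(\de|_{\A_1})/\de\Omega_2$.
\end{definition}

If $abc$ and $adc$ are walks, then the terms $e_{ac}$ cancel in the boundary of $e_{abc}-e_{adc}$. Hence
\begin{equation}\label{eq:boundary}
e_{ab}+e_{bc}-e_{ad}-e_{dc}=\de(e_{abc}-e_{adc})\in\de\Omega_2.
\end{equation}

\subsection{Homotopy of walks}

As in \cite{KMY}, we take the combinatorial description of homotopy in \cite[Theorem 4.13]{GLMY2} as the definition. Two walks are \emph{homotopic} if they are related by finitely many of the following replacements of subwalks:
\begin{enumerate}
\item[(i)] $abc\leftrightarrow ac$, where $(a,b,c)$ is a $3$-cycle;
\item[(ii)] $abc\leftrightarrow adc$ or $abcd\leftrightarrow ad$, where $(a,b,c,d)$ is a $4$-cycle, not necessarily induced;
\item[(iii)] $aba\leftrightarrow a$, where $a\sim b$;
\item[(iv)] $aa\leftrightarrow a$.
\end{enumerate}
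Homotopy preserves endpoints and is compatible with concatenation. Given a base vertex $v_*$, the \emph{fundamental group} $\pi_1(G)$ consists of the homotopy classes of walks from $v_*$ to $v_*$.

\begin{lemma}\label{lem:two}
Any two walks $abc$ and $adc$ are homotopic.
\end{lemma}

\begin{proof}
Remove consecutive repetitions by (iv). If $a=c$, both walks reduce to $a$ by (iii). If $a\neq c$, they are now equal or differ by (i) or (ii).
\end{proof}

\subsection{Bakry-\'Emery curvature}

For $f,g:V\to\R$ put
\[
\Delta f(x)=\sum_{y\sim x}\bigl(f(y)-f(x)\bigr),\qquad
\Gamma(f,g)(x)=\frac12\sum_{y\sim x}\bigl(f(y)-f(x)\bigr)\bigl(g(y)-g(x)\bigr).
\]
Equivalently, $2\Gamma(f,g)=\Delta(fg)-f\Delta g-g\Delta f$. We set $\Gamma(f)=\Gamma(f,f)$ and
\begin{equation}\label{eq:gamma2}
\Gamma_2(f)=\frac12\Delta\Gamma(f)-\Gamma(f,\Delta f).
\end{equation}
The numbers $\Gamma(f)(x)$ and $\Gamma_2(f)(x)$ depend only on the values of $f$ on $B_2(x)$.

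\begin{definition}[Curvature]
The condition $CD(K,\infty)$ holds at $x$ if $\Gamma_2(f)(x)\ge K\,\Gamma(f)(x)$ for all $f:V\to\R$. The curvature at $x$ is \emph{positive} if this holds for some $K>0$.
\end{definition}

A graph satisfies $CD(K,\infty)$ if the condition holds at all of its vertices. For a finite graph, the hypothesis of Theorems~\ref{thm:homology} and~\ref{thm:homotopy} therefore says that $G$ satisfies $CD(K,\infty)$ for some $K>0$.

Call a map $\Psi$ between the vertex sets of two graphs \emph{locally bijective} if it sends the neighbors of each vertex bijectively onto the neighbors of its image. Composition with such a map commutes with $\Delta$ and with $\Gamma(\cdot,\cdot)$, so
\begin{equation}\label{eq:pullback}
\Gamma(g\circ\Psi)=\Gamma(g)\circ\Psi,\qquad \Gamma_2(g\circ\Psi)=\Gamma_2(g)\circ\Psi.
\end{equation}

\section{Curvature and homology}\label{sec:homology}

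\begin{proof}[Proof of Theorem~\ref{thm:homology}]
We have $\dim H_1(G,\F)=\dim\ker(\de|_{\A_1})-\dim\Omega_2+\dim\ker(\de|_{\A_2})$. Each space on the right is the kernel of an integer matrix that does not depend on $\F$, so its dimension is the same for all fields of characteristic $0$. We may therefore take $\F=\R$.

Give $\A_1$ the inner product in which the $e_{yz}$ with $y\sim z$ are orthonormal. If $H_1(G,\R)\ne0$, there is a non-zero $\omega\in\A_1$ with $\de\omega=0$ that is orthogonal to $\de\Omega_2$. Write $\omega(yz)=\langle\omega,e_{yz}\rangle$, so that $\omega(yy)=0$. By \eqref{eq:boundary},
\begin{equation}\label{eq:closed}
\omega(ab)+\omega(bc)=\omega(ad)+\omega(dc)\qquad\text{for all walks $abc$ and $adc$.}
\end{equation}
Comparing $aba$ with $aaa$ gives $\omega(ba)=-\omega(ab)$. The equation $\de\omega=0$ then says that $\sum_{z\sim y}\omega(yz)=0$ for every $y$.

Let $x$ be a vertex at which $h(y)=\frac12\sum_{z\sim y}\omega(yz)^2$ is largest. Put $f=0$ outside $B_2(x)$, and
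\[
f(z)=\omega(xy)+\omega(yz)\qquad\text{whenever $xyz$ is a walk.}
\]
This is well defined by \eqref{eq:closed}. For $y\in B_1(x)$, the walk $xyy$ gives $f(y)=\omega(xy)$, so $f(z)-f(y)=\omega(yz)$ for all $z\sim y$. Hence $\Delta f=0$ and $\Gamma(f)=h$ on $B_1(x)$. By $CD(K,\infty)$, by \eqref{eq:gamma2}, and by the choice of $x$,
\[
0<Kh(x)=K\,\Gamma(f)(x)\le\Gamma_2(f)(x)=\frac12\Delta h(x)\le0,
\]
which is a contradiction.
\end{proof}

\subsection{A remark on the characteristic}

The assumption on $\F$ cannot be dropped. Let $G$ be obtained from the $5$-dimensional hypercube by identifying antipodal vertices. The hypercube satisfies $CD(2,\infty)$ (see \cite{LMP}), and so does $G$ by \eqref{eq:pullback}. Since $G$ has no triangles, the terms $e_{ac}$ vanish or cancel in the boundary of any element of $\Omega_2$. Thus $\de\Omega_2$ lies in the span of the sums $e_{ab}+e_{bc}$ with $a\sim b\sim c$, and over $\F_2$ all its elements have coefficient sum $0$. A shortest path between antipodes projects to a closed walk along five edges, which gives an element of $\ker(\de|_{\A_1})$ with coefficient sum $1$. So $H_1(G,\F_2)\neq0$.

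\section{Curvature and diameter}\label{sec:diameter}

The following statement is the unweighted case of \cite[Corollary 2.2]{LMP}. The graph in it is not assumed to be finite.

\begin{theorem}\label{thm:diameter}
Suppose a connected graph has all degrees at most $D$, where $D\ge1$, and satisfies $CD(K,\infty)$ with $K>0$. Then $d(x,y)\le 2D/K$ for all vertices $x,y$.
\end{theorem}

\begin{proof}
Call $f:V\to\R$ \emph{admissible} if $\Gamma(f)\le D/2$ everywhere. Fix $x$ and $y$, and put
\[
R=\sup\{f(y)-f(x): f\text{ admissible}\}.
\]
The function $d(x,\cdot)$ is admissible, and an admissible function changes by at most $\sqrt D$ along an edge. Hence $d(x,y)\le R<\infty$.

Let $f$ be admissible. By Cauchy-Schwarz, $(\Delta f)^2\le 2D\,\Gamma(f)\le D^2$. Together with the definitions of $\Gamma$ and $\Delta$, this gives
\[
|\Delta f|\le D,\qquad \Gamma(\Delta f)\le \frac D2(2D)^2=2D^3,\qquad \Delta\Gamma(f)\le D\Bigl(\frac D2-\Gamma(f)\Bigr).
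\]
Take $0<\eps\le1/(D+2K)$, and set $g=f+\eps\Delta f$ and $\theta=1-\eps K+2\eps^2D^2>0$. Expanding $\Gamma(g)$ by \eqref{eq:gamma2} and applying $CD(K,\infty)$, we get
\begin{align*}
\Gamma(g)&=\Gamma(f)+\eps\bigl(\Delta\Gamma(f)-2\Gamma_2(f)\bigr)+\eps^2\,\Gamma(\Delta f)\\
&\le(1-\eps D-2\eps K)\,\Gamma(f)+\frac{\eps D^2}{2}+2\eps^2D^3\\
&\le\frac D2\bigl(1-2\eps K+4\eps^2D^2\bigr)=\frac D2(2\theta-1)\le\frac D2\,\theta^2.
\end{align*}
So $g/\theta$ is admissible. Since $|f-g|\le\eps D$, it follows that
\[
f(y)-f(x)\le g(y)-g(x)+2\eps D\le\theta R+2\eps D.
\]
The supremum over $f$ gives $R\le\theta R+2\eps D$, that is, $(K-2\eps D^2)R\le2D$. Letting $\eps\to0$ yields $R\le 2D/K$.
\end{proof}

\section{Curvature and the fundamental group}\label{sec:cover}

We use the textbook construction of the universal cover. The vertices of $\widetilde G$ are the homotopy classes of walks in $G$ that start at $v_*$. For such a class $\xi$, let $\Psi(\xi)$ be its endpoint, and for $y\in B_1(\Psi(\xi))$ let $\xi y$ be the class obtained by appending $y$. The neighbors of $\xi$ are declared to be the classes $\xi y$ with $y\sim\Psi(\xi)$.

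If $x=\Psi(\xi)$ and $y\sim x$, then $\xi yx=\xi$ by (iii), so adjacency is symmetric. Also $\xi x=\xi$ by (iv). Every class arises from the trivial walk by appending vertices, so $\widetilde G$ is connected. By construction, $\Psi$ is locally bijective and $\pi_1(G)=\Psi^{-1}(v_*)$.

\begin{lemma}\label{lem:lift}
If $G$ satisfies $CD(K,\infty)$, then so does $\widetilde G$.
\end{lemma}

\begin{proof}
Let $\xi$ be a vertex of $\widetilde G$ and let $x=\Psi(\xi)$. The ball $B_2(\xi)$ consists of the classes $\xi yz$, where $xyz$ is a walk. By Lemma~\ref{lem:two}, such a class is determined by $z$, so $\Psi$ is injective on $B_2(\xi)$. Any function $f$ on $\widetilde G$ therefore agrees on $B_2(\xi)$ with $g\circ\Psi$ for some $g:V\to\R$. By \eqref{eq:pullback},
\[
\Gamma_2(f)(\xi)=\Gamma_2(g)(x)\ge K\,\Gamma(g)(x)=K\,\Gamma(f)(\xi).\qedhere
\]
\end{proof}

We can now prove Theorem~\ref{thm:homotopy}, in the following quantitative form.

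\begin{corollary}
Suppose $G$ has all degrees at most $D$, where $D\ge 1$, and satisfies $CD(K,\infty)$ with $K>0$. Then every element of $\pi_1(G)$ is represented by a walk with at most $2D/K$ steps. In particular, $\pi_1(G)$ is finite.
\end{corollary}

\begin{proof}
The graph $\widetilde G$ is connected, has degrees at most $D$, and satisfies $CD(K,\infty)$ by Lemma~\ref{lem:lift}. By Theorem~\ref{thm:diameter}, every class is obtained from the trivial walk by appending at most $2D/K$ vertices. There are only finitely many such walks.
\end{proof}

\end{document}
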